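\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fs}{\mathfrak s}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Strongly coupled nonlinear parabolic variational inequalities
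with irregular convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness for systems of parabolic variational
inequalities governed by an arbitrary coercive monotone operator of
$p$-growth, $1<p<\infty$. The convex obstacle has to satisfy an interior
condition, but needs no regularity in time or in space. No maximum
principle is assumed. The proof rests on a new structure theorem: a
function with gradient in $L^p$, whose time derivative is a measure plus
the divergence of an $L^{p'}$ field, has one-sided limits in time almost
everywhere with respect to every measure arising in this way. Examples
show that the interior condition cannot be omitted and that penalization
may diverge.
\end{abstract}

\section{Introduction}

Let $E\subset\R^d$ be a bounded open set, $E_T=(0,T)\times E$, and let
$D(t,x)$, $(t,x)\in E_T$, be closed convex subsets of $\R^m$. Given
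operators $A(t,\cdot)$ of monotone type on $[W^{1,p}_0(E)]^m$, we look for
a function $u:E_T\to\R^m$ such that, informally,
\begin{equation}\label{eq1.1}
u(t,x)\in D(t,x),\qquad u(0,\cdot)=\varphi,\qquad u(t,\cdot)|_{\partial E}=0,
\end{equation}
\begin{equation}\label{eq1.2}
\int_0^T\langle\partial_tu+A(t,u)-f,\,v-u\rangle\,dt\ge0
\quad\text{whenever }v(t,x)\in D(t,x).
\end{equation}
Typical choices of $A$ are a linear strongly elliptic system with
measurable coefficients, the Lam\'e operator and the vectorial
$p$-Laplacian.

If $D$ moves irregularly, then $u$ may jump in time and (\ref{eq1.2})
needs an interpretation. The classical one, due to Lions and Brezis
\cite{L,B}, moves the time derivative onto $v$; see (\ref{eq5.1}). It
yields existence under weak assumptions, but uniqueness fails
\cite{MP,LP}. For a single equation the defect is repaired by means of
order. Mignot and Puel \cite{MP} singled out an extremal solution, and
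Pierre \cite{P1,P2} characterized it for linear operators through precise
versions of parabolic potentials. Semilinear equations with one or two
measurable obstacles are treated in \cite{K,KR}. For the scalar
$p$-Laplacian, Lindqvist and Parviainen \cite{LP} identified the least
supersolution above an irregular obstacle with a limit of regularized
problems. They pointed out that smooth test functions are too few to give
uniqueness, while the class of all Sobolev test functions is too large to
be used. See also \cite{BDS} for the existence of variational solutions.

For systems there is no order, and the well-posedness results known to us
require regularity of $D$ in time. Klimsiak, Rozkosz and S\l omi\'nski
\cite{KRS} proved existence and uniqueness for bounded obstacles that are
continuous in the Hausdorff metric and contain a ball of fixed radius
around a regular function. Their operator is semilinear and has the same
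scalar principal part in all equations, so that reflected backward
stochastic equations \cite{KRS2} can be used. They asked for extensions
to unbounded obstacles, to more general operators, and to irregular
obstacles and $L^1$ data. Gokieli, Kenmochi and Niezg\'odka \cite{GKN}
handle nonlinear operators, for constraints that can be approximated
uniformly in time by regular ones. Their solutions are continuous in time.

Our aim is to solve (\ref{eq1.1}), (\ref{eq1.2}) without regularity of
$D$ and without structural assumptions on $A$ beyond monotonicity, growth
and coercivity. The first task is to find the right test functions. Let
$\cB$ be the class of functions $h$ with $\nabla h\in L^p_\loc$ and
\[
\partial_th=\nu+\dv F,\qquad \nu\text{ a Radon measure},\quad
F\in L^{p'}_\loc .
\]
We prove (Theorem \ref{th3.3}) that every $h\in\cB$ has limits
$h^{\pm}(t,x)=h(t\pm,x)$, in an averaged sense, almost everywhere with
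respect to the measure of \emph{every other} element of $\cB$. For $p=2$
such a statement belongs to linear potential theory \cite{P2}. For
general $p$ it appears to be new, and our proof is elementary. A
solution is then a pair $(u,\mu)$ such that
\begin{enumerate}
\item[(a)] $u\in L^p(0,T;[W^{1,p}_0(E)]^m)\cap\cB$ and $u\in D$ a.e.,
\item[(b)] $\partial_tu+A(t,u)=f+\mu$ with initial datum $\varphi$, where
$\mu$ is a measure,
\item[(c)] $(u^+-h^+)\cdot\mu\le0$ for every $h\in\cB$ such that $h\in D$
a.e.
\end{enumerate}
Condition (c) is modelled on the minimality conditions of
\cite{P1,PX,KRS2,KRS}. At a jump it is Moreau's projection rule \cite{Mo}.

The main result (Theorem \ref{th4.7}) states that there is exactly one
solution, provided $D(t,x)$ contains a ball $B(u_*(t,x),\varepsilon(x))$
around a function $u_*$ that is suitably regular. The radius may tend to
zero at $\partial E$. Nothing else is assumed about the dependence of $D$
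on $(t,x)$. For bounded $D$ the data may be in $L^1$, and for data of
finite energy $D$ may be unbounded. This answers the questions of
\cite{KRS} listed above, except that $L^1$ data and unbounded obstacles
are not treated simultaneously. In Section \ref{sec5} we show that the
interior condition cannot be omitted, and that the penalization method,
which converges in \cite{KRS}, may diverge for irregular $D$.

Our proofs are analytic, since no Markov process is attached to $A$. We
use a Galerkin scheme over finite sets of test functions, together with
Minty's argument. The main difficulty is that the right limits of the
approximations might not converge to the right limit of their weak limit.
We exclude this with test functions that jump exactly on a prescribed set
and relax immediately afterwards. Several tools are borrowed. That an
interior ball bounds the variation of a solution is known from sweeping
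processes \cite{MM} and is used in \cite{KRS,GKN}. Exponential time
averages go back to \cite{La}, our chain rule has the form of Vol'pert's
\cite{V}, and the reduction to bounded functions in Theorem \ref{th3.3} is
close to the truncation argument of \cite{PPP}.

\section{Preliminaries}\label{sec2}

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $\Omega=\R\times E$. The
operators $\nabla$ and $\dv$ act in $x$, and $\Phi'$ is the gradient of a
function $\Phi$ on $\R^k$. We call $\Phi$ \emph{tame} if it is $C^2$ with
bounded first and second derivatives. We write $B(y,r)$ for the closed
ball and put $\Theta(y)=y/\sqrt{1+|y|^2}$. Integrals with no measure
indicated are Lebesgue integrals, $\|\nu\|$ is the total variation of
$\nu$, and $\varphi\delta_s$ is the measure $\varphi(x)\,dx$ on
$\{s\}\times E$. Subscripts $\pm$ denote positive and negative parts.
Superscripts $\pm$ are reserved for one-sided limits.

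\subsection{Function spaces}

Let $V=[W^{1,p}_0(E)]^m$, $\cV=L^p(0,T;V)$, and let $\cW$ consist of those
$v\in\cV\cap C([0,T];L^2)$ whose time derivative in $E_T$ belongs to
$\cV'$. Elements of $\cV$ and $\cV'$ are \emph{extended by zero to
$\Omega$}. Every $g\in\cV'$ is of the form $\dv F$, where $F$ vanishes
outside $E_T$ and $\|F\|_{p'}\le C\|g\|_{\cV'}$.

\begin{lemma}\label{lem2.1}
For every bounded $v\in\cV$ there are $\psi_n\in C_c^\infty(E)$,
$0\le\psi_n\le1$, eventually equal to $1$ on each compact subset of $E$,
such that $\psi_nv\to v$ in $\cV$.
\end{lemma}

\begin{proof}
Take $v_n\in C_c^\infty(E_T)$ converging to $v$ in $\cV$, and put
$U(x)=\|v(\cdot,x)\|_{L^p(0,T)}$, $U_n(x)=\|v_n(\cdot,x)\|_{L^p(0,T)}$.
These functions are bounded in $W^{1,p}(E)$, and we may assume that
$U_n\to U$ a.e. The function $\chi_n=\min(1,U_n/(U+1/n))$ has compact
support and $U|\nabla\chi_n|\le|\nabla U_n|+|\nabla U|$. Hence $\chi_nv$
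is bounded in $\cV$ and converges a.e., and so weakly, to $v$. Since $v$
is bounded, $\chi_n$ can be mollified. Thus $v$ lies in the weak, and
therefore in the strong, closure of the convex set
$\{\psi v:\psi\in C_c^\infty(E),\,0\le\psi\le1\}$. Finally, replace $\psi$
by $\psi_0+(1-\psi_0)\psi$, where $\psi_0$ is a fixed cut-off equal to $1$
on a given compact set.
\end{proof}

\subsection{Time averages and measures}

Let $\cB$ be the class of functions $h\in L^p_\loc(\Omega;\R^k)$, with $k$
arbitrary, such that $\nabla h\in L^p_\loc(\Omega)$ and
$\partial_th=\nu+\dv F$ for some $\R^k$-valued Radon measure $\nu$ on
$\Omega$ and some $F\in L^{p'}_\loc(\Omega)$. We call $(\nu,F)$ a
\emph{decomposition} of $h$, and $\nu$ a \emph{measure of $h$}. It is not
unique, and $(\nu_h,F_h)$ denotes any fixed choice. The class $\cB$ is
stable under multiplication by smooth functions, and a compactly supported
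$h$ has a compactly supported decomposition.

By $\cM$ we denote the set of Radon measures that are absolutely
continuous with respect to $|\nu_h|$ for some $h\in\cB$ and some
decomposition. It is a vector space. It contains Lebesgue measure (take
$h=\arctan t$) and the measures $\varphi\delta_s$ (take
$h=\one_{\{t>s\}}$).

A function $\xi$ with $\nabla\xi\in L^p_\loc$ is always identified with
the limit of its averages over the balls $\{t\}\times B(x,r)$, $r\to0$,
wherever this limit exists. We set
\[
\partial^\tau\xi=\frac{\xi-\xi(\cdot-\tau)}{\tau},\qquad
S_\tau\xi(t,x)=\frac1\tau\int_0^\tau\xi(t+s,x)\,ds,
\]
and, for bounded $\xi$,
\[
\xi^\delta(t,x)=\int_0^\infty\xi(t+\delta s,x)e^{-s}ds,\qquad
\xi_\delta(t,x)=\int_0^\infty\xi(t-\delta s,x)e^{-s}ds .
\]
Then $\partial_t\xi^\delta=(\xi^\delta-\xi)/\delta$ and
$\partial_t\xi_\delta=(\xi-\xi_\delta)/\delta$.

\begin{lemma}\label{lem2.2}
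Let $h\in\cB$ have a decomposition $(\nu,F)$, and let
$\nabla\xi\in L^p_\loc$.
\begin{enumerate}
\item[\rm(i)] For $|\nu|$-a.e. $(t,x)$, the point $x$ is a Lebesgue point
of $\xi(s,\cdot)$ for a.e. $s$.
\item[\rm(ii)] Let $\xi$ be bounded with compact support. Then
\begin{equation}\label{eq2.1}
\int\partial^\tau h\cdot\xi=\int S_\tau\xi\cdot d\nu-\int F\cdot\nabla S_\tau\xi .
\end{equation}
If $h,\nu,F$ have compact support, then for $\eta=\xi^\delta$ and
$\eta=\xi_\delta$,
\begin{equation}\label{eq2.2}
-\int h\cdot\partial_t\eta=\int\eta\cdot d\nu-\int F\cdot\nabla\eta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subset E$ be a compact set of zero $p$-capacity. There are
$\psi_n\in C_c^\infty(E)$, $0\le\psi_n\le1$, with $\psi_n\to\one_N$
pointwise and $\psi_n\to0$ in $W^{1,p}$. Testing $\partial_th=\nu+\dv F$
with $\sigma\psi_n$, where $\sigma\in C_c^\infty(\Omega)$, gives
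$\int_{\R\times N}\sigma\cdot d\nu=0$. So $|\nu|(\R\times N)=0$, and by
inner regularity this holds for all Borel sets $N$ of zero capacity. For
a.e. $s$, the non-Lebesgue points of $\xi(s,\cdot)$ form a set of zero
capacity \cite[Chapter 3]{Z}. Now (i) follows from Fubini's theorem.

To prove (ii), mollify $\xi$ in $x$. The time averages become Lipschitz
functions, for which (\ref{eq2.2}) holds, and (\ref{eq2.1}) is
(\ref{eq2.2}) with $\eta=S_\tau\xi$. By (i) these averages converge
boundedly and $|\nu|$-a.e. as the mollification is removed. The other
terms converge in the usual way.
\end{proof}

By (i), time averages of $\xi$ and of continuous functions of $\xi$ are
unambiguously defined almost everywhere for every measure in $\cM$.

\section{One-sided limits in time}\label{sec3}

We start with a preliminary form of the chain rule.

\begin{lemma}\label{lem3.1}
If $h\in\cB$ has a decomposition $(\nu,F)$ and $\Phi$ is tame, then
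$\Phi(h)\in\cB$ and
\begin{equation}\label{eq3.1}
\partial_t\Phi(h)=a\cdot\nu-\nabla(\Phi'(h))\cdot F+\dv(\Phi'(h)F).
\end{equation}
Here $a$ is a Borel function with values in the closed convex hull of the
range of $\Phi'$, and $a=\Phi'(h)$ Lebesgue-a.e.
\end{lemma}

\begin{proof}
Put $a_\tau=\int_0^1\Phi'(rh+(1-r)h(\cdot-\tau))\,dr$. Then
$\partial^\tau\Phi(h)=a_\tau\cdot\partial^\tau h$, and
$a_\tau\to\Phi'(h)$, $\nabla a_\tau\to\nabla(\Phi'(h))$ in $L^p_\loc$.
For $\eta\in C_c^\infty(\Omega)$, (\ref{eq2.1}) gives
\[
\int\eta\,\partial^\tau\Phi(h)
=\int S_\tau(\eta a_\tau)\cdot d\nu-\int F\cdot\nabla S_\tau(\eta a_\tau).
\]
Since $S_\tau(\eta a_\tau)-\eta S_\tau a_\tau\to0$ uniformly, we may take
for $a$ a weak$^*$ cluster point of $S_\tau a_\tau$ in
$L^\infty(|\nu|+dt\,dx)$.
\end{proof}

In particular, the bounded elements of $\cB$ form an algebra. The next
estimate takes the place of capacitary inequalities. Note that it involves
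only one of the two parts of $\nu_n$.

\begin{lemma}\label{lem3.2}
Let $g\in\cB$ be scalar, $|g|\le M$, with a decomposition $(\lambda,G)$.
Let $z_n\in\cB$ be nonnegative and uniformly bounded, with decompositions
$(\nu_n,F_n)$. Suppose that $z_n,\nabla z_n\to0$ in $L^p_\loc$ and
$F_n\to0$ in $L^{p'}_\loc$. Then for every compact $K\subset\Omega$ and
either choice of sign,
\[
\limsup_{n\to\infty}\,\limsup_{\delta\to0}\int_Kz_n^\delta\,d|\lambda|
\le2M\limsup_{n\to\infty}\|(\nu_n)_\pm\| .
\]
\end{lemma}

\begin{proof}
After multiplication by a cut-off equal to $1$ near $K$, we may assume
that $z_n,\nu_n,F_n$ are supported in a fixed compact set. Take
$\sigma,\psi\in C_c^\infty(\Omega)$ with $|\sigma|\le1$, $0\le\psi\le1$
and $\psi=1$ on $\supp\sigma$. The function $b=\sigma g+M\psi$ satisfies
$0\le b\le2M$ and $\partial_tb=\sigma\lambda+\ell+\dv(\sigma G)$ with
$\ell\in L^1$. We compute
$-\int b\,\partial_tz_n^\delta=\int z_n\,\partial_tb_\delta$ in two ways
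by (\ref{eq2.2}):
\[
\int z_n^\delta\sigma\,d\lambda+\int\ell z_n^\delta
-\int\sigma G\cdot\nabla z_n^\delta
=-\int b_\delta\,d\nu_n+\int F_n\cdot\nabla b_\delta .
\]
The three Lebesgue integrals tend to zero as $\delta\to0$ and then
$n\to\infty$. Moreover $-\int b_\delta\,d\nu_n\le2M\|(\nu_n)_-\|$. With
$b=\sigma g-M\psi$ we get the bound $2M\|(\nu_n)_+\|$ instead. It remains
to choose $\sigma$ so that $\|\sigma\lambda-\one_K|\lambda|\|$ is
arbitrarily small.
\end{proof}

\begin{theorem}\label{th3.3}
Let $h\in\cB$ and $\lambda\in\cM$. There are finite Borel functions
$h^+,h^-$ such that for every compact $K\subset\Omega$,
\begin{equation}\label{eq3.2}
\lim_{\tau\to0}\int_K\frac1\tau\int_0^\tau
\min\big(1,|h(t\pm s,x)-h^\pm(t,x)|\big)\,ds\,d|\lambda|(t,x)=0 .
\end{equation}
\end{theorem}

\begin{proof}
By time reversal it suffices to construct $h^+$. We may assume that $h$ is
scalar and has compact support, and that its decomposition $(\nu,F)$ has
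$\nu$ finite and $F\in L^{p'}(\Omega)$. In Steps 1 and 2 we also assume
that $h$ is bounded and that $\lambda$ is a measure of a scalar $g\in\cB$
with $|g|\le M$.

\emph{Step 1.} Let $\|\cdot\|_*$ be the norm of
$L^1(K\times(0,\infty),|\lambda|\otimes e^{-s}ds)$. Put
$H_\tau(t,x,s)=h(t+\tau s,x)$ and
\[
q(h)=\inf_{b\in L^1(K,|\lambda|)}\ \limsup_{\tau\to0}\|H_\tau-b\|_* .
\]
Then $q$ is a seminorm. We claim that
\begin{equation}\label{eq3.3}
q(h)\le4M\|\nu_-\| .
\end{equation}
The function $e=h-h^\delta$ satisfies $\partial_te=\nu+e/\delta+\dv F$,
and $e,\nabla e\to0$ in $L^p$ as $\delta\to0$. Given $\kappa>0$, choose a
tame $\theta$ with $0\le\theta'\le1$, $\theta=0$ on $(-\infty,0]$ and
$\theta(r)\ge r_+-\kappa$. By Lemma \ref{lem3.1},
\[
\partial_t\theta(e)=a\nu+\theta'(e)e/\delta-\theta''(e)\nabla e\cdot F
+\dv(\theta'(e)F),\qquad0\le a\le1 .
\]
The second term on the right is nonnegative, the third tends to zero in
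$L^1$, and $\theta'(e)F\to0$ in $L^{p'}$. So Lemma \ref{lem3.2} applies to
$\theta(e)$ as $\delta\to0$. Since $h^\delta$ is Lipschitz in $t$ and
$\kappa$ is arbitrary, it gives
\begin{equation}\label{eq3.4}
\limsup_{\delta\to0}\,\limsup_{\tau\to0}\|(H_\tau-h^\delta)_+\|_*
\le2M\|\nu_-\| .
\end{equation}
Put $I(\delta)=\int_Kh^\delta\,d|\lambda|$. As $|r|=2r_+-r$,
\[
\|H_\tau-h^\delta\|_*=2\|(H_\tau-h^\delta)_+\|_*+I(\delta)-I(\tau).
\]
Let $\tau\to0$, and then let $\delta\to0$ along a sequence on which
$I(\delta)$ tends to $\liminf_{\tau\to0}I(\tau)$. With (\ref{eq3.4}) this
proves (\ref{eq3.3}). Replacing $h$ by $-h$ gives also
$q(h)\le4M\|\nu_+\|$.

\emph{Step 2.} Let $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$. Then
$\chi h$ has a measure $\chi\nu+\ell$, where $\ell\in L^1$ has compact
support. Up to a remainder that is arbitrarily small in $L^1$, the function
$\ell$ is bounded. A bounded function with compact support is the
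divergence of a field in $L^{p'}(\Omega)$, as one sees by integrating in
$x_1$. So $\ell$ can be disregarded in (\ref{eq3.3}). The same applies to
$(1-\chi)h$, and therefore
\[
q(h)\le q(\chi h)+q((1-\chi)h)
\le4M\Big(\int\chi\,d\nu_-+\int(1-\chi)\,d\nu_+\Big).
\]
Since $\nu_+$ and $\nu_-$ are mutually singular, $q(h)=0$. A minimizing
sequence in the definition of $q(h)$ is then Cauchy in
$L^1(K,|\lambda|)$, and its limit $h^+$ satisfies (\ref{eq3.2}).

\emph{Step 3.} Let $g\in\cB$ be scalar, possibly unbounded, with a
decomposition $(\lambda,G)$. Apply (\ref{eq3.1}) to the bounded functions
$j\arctan(g/j)$, and call the resulting multipliers $a_j\in[0,1]$. The
last two terms of (\ref{eq3.1}) tend to $0$ and to $\dv G$ as
$j\to\infty$. Hence $a_j\lambda\to\lambda$ in the sense of distributions,
so the set on which all $a_j$ vanish is $|\lambda|$-null. It follows that
\begin{equation}\label{eq3.5}
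\parbox{0.82\textwidth}{every element of $\cM$ is absolutely continuous
with respect to a countable sum $\sum_j|\lambda_j|$, where each
$\lambda_j$ is a measure of a bounded scalar function in $\cB$.}
\end{equation}
Since (\ref{eq3.2}) expresses convergence in measure, it is enough to
prove it for each $\lambda_j$.

\emph{Step 4.} Let $h$ be unbounded, and let $\lambda$ be as in Step 1.
By Step 2 applied to $\arctan h$, the limit $h^+$ exists with values in
$[-\infty,\infty]$. Choose a tame $\theta$ with $0\le\theta\le1$,
$\theta(0)=0$ and $\theta=1$ outside $[-1,1]$. By (\ref{eq3.1}), the
functions $z_j=\theta(h/j)$ satisfy the assumptions of Lemma \ref{lem3.2},
and their measures have total variation $O(1/j)$. On $\{|h^+|=\infty\}$ we
have $z_j^\delta\to1$ in measure as $\delta\to0$. Hence this set is
$|\lambda|$-null.
\end{proof}

The limits obtained for different $\lambda\in\cM$ are consistent, so we
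omit $\lambda$ from the notation. We have $h^\pm=h$ Lebesgue-a.e. and
$\Psi(h)^\pm=\Psi(h^\pm)$ for continuous $\Psi$. If $h$ is bounded, then
$h^\delta\to h^+$ and $h_\delta\to h^-$ in $L^1_\loc(|\lambda|)$. We write
\[
\Delta h=h^+-h^-,\qquad J_h=\{\Delta h\ne0\}.
\]
Let $h\in\cB$ and $\xi=\eta\Psi(w)$, where $\eta\in C_c^\infty(\Omega)$,
$w\in\cB$, and $\Psi$ is bounded and Lipschitz. By (\ref{eq2.1}) and
(\ref{eq3.2}),
\begin{equation}\label{eq3.6}
[h,\xi]:=\lim_{\tau\to0}\int\partial^\tau h\cdot\xi
=\int\xi^+\cdot d\nu_h-\int F_h\cdot\nabla\xi .
\end{equation}
In particular, $[h,g]$ is defined for bounded $h,g\in\cB$ if one of them
has compact support. It does not depend on the decomposition, and
$[\psi h,g]=[h,\psi g]$ for $\psi\in C_c^\infty(E)$. Moving the difference
quotient to the other factor, we get
\begin{equation}\label{eq3.7}
[h,g]=-\int h^-\cdot d\nu_g+\int F_g\cdot\nabla h .
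\end{equation}

\begin{corollary}\label{cor3.4}
\begin{enumerate}
\item[\rm(i)] In {\rm(\ref{eq3.1})}, $a=\int_0^1\Phi'(h^-+r\Delta h)\,dr$.
If $\Phi$ is convex, then $a\cdot\nu\le\Phi'(h^+)\cdot\nu$.
\item[\rm(ii)] For each bounded $G\in\cB$ there is a positive
$\sigma$-finite measure $\fs_G$ on $J_G$ such that
\begin{equation}\label{eq3.8}
\nu_h=\Delta h\,\fs_G\quad\text{on }J_G,\qquad\text{for every bounded }h\in\cB.
\end{equation}
In particular, $|\Delta G|\,\fs_G$ is a Radon measure.
\item[\rm(iii)] If $h\in\cB$ is bounded and vanishes for large $|t|$, and
$0\le\psi\in C_c^\infty(E)$, then
$[h,\psi h]=\frac12\int\psi\,\Delta h\cdot d\nu_h\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{eq3.2}), the functions $S_\tau a_\tau$ from the proof of Lemma
\ref{lem3.1} converge in measure to the integral in (i). For convex $\Phi$,
use $\partial^\tau\Phi(h)\le\Phi'(h)\cdot\partial^\tau h$ and
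(\ref{eq3.6}).

For bounded scalar $g,h\in\cB$ and $\eta\in C_c^\infty(\Omega)$, apply
(\ref{eq2.1}) to $g$ with $\xi=\eta\,(h-h(\cdot-\tau))$. Since
$\nabla\xi\to0$ in $L^p$ and $S_\tau\xi\to\eta\Delta h$ in $L^1(|\nu_g|)$,
\begin{equation}\label{eq3.9}
\lim_{\tau\to0}\tau\int\eta\,\partial^\tau g\,\partial^\tau h
=\int\eta\,\Delta h\,d\nu_g .
\end{equation}
Hence $\Delta h\,\nu_g=\Delta g\,\nu_h$ and $\Delta g\,\nu_g\ge0$. This
gives (ii) with $\fs_G=|\Delta G|^{-2}\Delta G\cdot\nu_G$. Part (iii)
follows from (\ref{eq3.9}) and the identity
$\int\psi\,\partial^\tau h\cdot h=\frac\tau2\int\psi|\partial^\tau h|^2$.
\end{proof}

\section{Solutions of the obstacle problem}\label{sec4}

We make the following assumptions on $A(t,\cdot):V\to V'$.
\begin{enumerate}
\item[(A1)] $A(t,\cdot)$ is hemicontinuous, $t\mapsto A(t,v(t))$ is
measurable for $v\in\cV$, and
$\|A(t,v)\|_{V'}\le k(t)+C\|v\|_V^{p-1}$, where $k\in L^{p'}(0,T)$.
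\item[(A2)] For some $c>0$ and $\omega\ge0$, with $\omega=0$ if $p<2$,
\[
\langle A(t,v)-A(t,w),v-w\rangle\ge-\omega\|v-w\|_2^2,
\]
\[
\langle A(t,v),v\rangle\ge c\|v\|_V^p-\omega\|v\|_2^2-k(t)^{p'} .
\]
\end{enumerate}
We write $(\cA v)(t)=A(t,v(t))$. A source term in $\cV'$ can be included
in $A$. Our only hypothesis on the closed convex sets $D(t,x)$ is this.
\begin{enumerate}
\item[(D)] There are $u_*\in\cV$ and a continuous function
$\varepsilon:E\to(0,1]$ such that $B(u_*(t,x),\varepsilon(x))\subset D(t,x)$
for a.e. $(t,x)\in E_T$. Moreover, $\partial_tu_*=\nu_*+g_*$ in $\Omega$,
where $\nu_*$ is a finite measure and $g_*\in\cV'$.
\end{enumerate}
The condition on $\partial_tu_*$ holds if $u_*\in\cW$, with
$\nu_*=u_*(0)\delta_0-u_*(T)\delta_T$.

\begin{example}
(i) After time reversal, the operators and obstacles of \cite{KRS} satisfy
(A1), (A2) and (D) with $p=2$. Conditions (A1), (A2) also hold for
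$-\dv(|\nabla v|^{p-2}\nabla v)$, and for any linear system in divergence
form with bounded measurable coefficients that satisfies G\aa rding's
inequality uniformly in $t$.

(ii) Any family $D$ whose members contain a fixed ball centred at $0$
satisfies (D), with $u_*=0$.

(iii) Let $D(t,x)=\{y:y_i\ge\psi_i(t,x),\ i\le m\}$, and suppose that some
$v\in\cW$ takes values in $D$. Then (D) holds with
$\varepsilon(x)=\min(1,\mathrm{dist}(x,\partial E))$ and
$u_*=v+\varepsilon\,(1,\dots,1)\in\cW$.
\end{example}

We call $h\in\cB$ \emph{admissible} if $h(t,x)\in D(t,x)$ for a.e.
$(t,x)\in E_T$.

\begin{definition}\label{def4.2}
Let $\varphi\in L^1(E)$ and $f\in L^1(E_T)$. A pair $(u,\mu)$ is a
solution of OP$(\varphi,f,A,D)$ if
\begin{enumerate}
\item[(a)] $u\in\cV$, $u\in D$ a.e. in $E_T$, and $\partial_tu+\cA u$ is a
Radon measure on $\Omega$,
\item[(b)] $\mu$ is a measure on $[0,T)\times E$ and
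$\partial_tu+\cA u=f+\varphi\delta_0+\mu$ in $(-\infty,T)\times E$,
\item[(c)] for every admissible $h$,
\[
(u^+-h^+)\cdot\frac{d\mu}{d|\mu|}\le0\qquad|\mu|\text{-a.e.}
\]
\end{enumerate}
\end{definition}

By (a) and (b), $u\in\cB$ and $\mu\in\cM$, so (c) makes sense. It is
convenient to have a name for the problem with a frozen right-hand side.
For $g\in\cV'$ and $\lambda\in\cM$, we say that $u$ \emph{solves}
P$(g,\lambda)$ if (a)--(c) hold with $-g$ in place of $\cA u$ and $\lambda$
in place of $f+\varphi\delta_0$. For example, every $v\in\cW$ with values
in $D$ solves P$(\partial_tv,v(0)\delta_0)$, with $\mu=0$.

\begin{remark}
(i) We do not require $\varphi$ to be compatible with $D$. The part of
$\mu$ at $t=0$ accounts for an initial jump.

(ii) Suppose that $D$ is bounded, has nonempty interiors and is continuous
on $[0,T]\times E$. Then $h^+\in D$ $|\mu|$-a.e. for admissible $h$. Also,
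an interior point $y$ of $D(t_0,x_0)$ is the value near $(t_0,x_0)$ of an
admissible function $u+\eta(y-u)$, with a cut-off $\eta$. So in this case
(c) says that $d\mu/d|\mu|$ is an inward normal to $D$ at $u^+$, as in
\cite{KRS}.
\end{remark}

We first prove uniqueness, for which (D) is not needed.

\begin{lemma}\label{lem4.4}
Let $u_i$ solve {\rm P}$(g_i,f_i+\varphi_i\delta_0)$, $i=1,2$. Let
$w,g,f,\varphi$ denote the differences $u_1-u_2$, $g_1-g_2$, $f_1-f_2$,
$\varphi_1-\varphi_2$. If $\Phi$ is tame, radial and convex, and
$\Phi(0)=0$, then for $0\le\eta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq4.1}
-\int\Phi(w)\partial_t\eta\le\int_E\eta(0)\Phi(\varphi)
+\langle g,\eta\Phi'(w)\rangle+\int\eta f\cdot\Phi'(w).
\end{equation}
Moreover, for a.e. $t\in(0,T)$,
\begin{equation}\label{eq4.2}
\int_E\Phi(w(t))\le\int_E\Phi(\varphi)
+\int_0^t\Big(\langle g,\Phi'(w)\rangle+\int_Ef\cdot\Phi'(w)\Big)ds .
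\end{equation}
If $f=0$ and $\varphi\in L^2$, then {\rm(\ref{eq4.2})} also holds for
$\Phi(y)=\frac12|y|^2$.
\end{lemma}

\begin{proof}
Put $\xi=\eta\Phi'(w)$. Then $\xi^+$ is a nonnegative multiple of $w^+$
and vanishes outside $[0,T)\times E$. Since $u_1$ and $u_2$ are admissible,
(c) gives $\int\xi^+\cdot d(\mu_1-\mu_2)\le0$. Hence, by (\ref{eq3.6}),
\[
[w,\xi]-\int_E\xi^+(0,\cdot)\cdot\varphi\le\langle g,\xi\rangle+\int f\cdot\xi .
\]
Let $\bar w=w$ for $t>0$ and $\bar w=\varphi$ for $t<0$. By (\ref{eq3.2})
and (\ref{eq3.6}), the left-hand side is the limit of
$\int_{E_T}\partial^\tau\bar w\cdot\xi$. By convexity and because
$\Phi\ge0$,
\[
\int_{E_T}\partial^\tau\bar w\cdot\xi\ge\int_{E_T}\eta\,\partial^\tau\Phi(\bar w)
\ge-\int\Phi(w)\partial_t\eta-\int_E\eta(0)\Phi(\varphi)+o(1).
\]
This is (\ref{eq4.1}). To get (\ref{eq4.2}), take $\eta=\chi(s)\psi_n(x)$,
with $\psi_n$ given by Lemma \ref{lem2.1} for $v=\Phi'(w)$. Let
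$n\to\infty$, and then let $\chi$ decrease from $1$ to $0$ on a shrinking
interval around $t$. For the last assertion use
$\Phi_j(y)=j^2(\sqrt{1+|y|^2/j^2}-1)$. These functions increase to
$\frac12|y|^2$, and $\Phi_j'(w)\to w$ in $\cV$.
\end{proof}

\begin{proposition}\label{prop4.5}
Assume {\rm(A1), (A2)}. Then {\rm OP}$(\varphi,f,A,D)$ has at most one
solution. Let $u_i$ correspond to the data $\varphi_i,f_i$, $i=1,2$. If
$f_1=f_2$, then for a.e. $t$,
\[
\|u_1(t)-u_2(t)\|_2\le e^{\omega t}\|\varphi_1-\varphi_2\|_2 .
\]
If all the sets $D(t,x)$ lie in $B(0,R)$, then for a.e. $t$,
\[
\|u_1(t)-u_2(t)\|_2^2\le6Re^{2\omega t}
\big(\|\varphi_1-\varphi_2\|_1+\|f_1-f_2\|_1\big).
\]
\end{proposition}

\begin{proof}
Use (\ref{eq4.2}) with $g_i=-\cA u_i$, then (A2) and Gronwall's lemma. For
the first estimate take $\Phi=\frac12|y|^2$. For the second take $\Phi$
equal to $\frac12|y|^2$ on $B(0,2R)$ and such that $|\Phi'|\le3R$.
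\end{proof}

The next proposition is the core of the existence proof.

\begin{proposition}\label{prop4.6}
Suppose that $B(0,\varepsilon(x))\subset D(t,x)\subset B(0,R)$ a.e., with
$\varepsilon$ as in {\rm(D)}. Let $\cA:\cV\to\cV'$ be bounded, monotone
and hemicontinuous, with $\langle\cA v,v\rangle\ge c\|v\|_\cV^p-C$. Let
$\lambda$ be a finite measure on $[0,T)\times E$ such that
$\lambda\ll|\nu_{\gamma_0}|$ for some bounded $\gamma_0\in\cB$ vanishing
outside $E_T$. Then some $u$ solves {\rm P}$(-\cA u,\lambda)$.
\end{proposition}

\begin{proof}
Recall that such an operator $\cA$ is continuous from $\cV$ to $\cV'$ with
the weak topology. Let $\cC$ be the convex set of admissible functions that
vanish outside $(0,T)\times K$ for some compact $K\subset E$.

\emph{Step 1: approximation.} Let $S\subset\cC$ be a finite set containing
$0$. A variational inequality with a continuous map on a compact convex
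set in finite dimensions has a solution \cite[Theorem I.3.1]{KS}. So there
is $u_S\in\mathrm{conv}\,S$ such that
\[
[u_S,u_S-h]+\langle\cA u_S,u_S-h\rangle\le\int(u_S^+-h^+)\cdot d\lambda,
\qquad h\in S.
\]
By Corollary \ref{cor3.4}(iii), $[u_S-h,u_S-h]\ge0$. Hence
\begin{equation}\label{eq4.3}
[h,u_S-h]+\langle\cA u_S,u_S-h\rangle\le\int(u_S^+-h^+)\cdot d\lambda,
\qquad h\in S.
\end{equation}
The choice $h=0$ shows that $u_S$ is bounded in $\cV$. Fix an ultrafilter
on the family of the sets $S$ which contains $\{S:h\in S\}$ for each
$h\in\cC$. All limits in $S$ are taken along it. Let $u$ and $\bar g$ be
the weak limits of $u_S$ and $\cA u_S$. By convexity, $u\in D$ a.e.

Take $h=\eta\one_{(0,T)}$ in (\ref{eq4.3}), where
$\eta\in C_c^\infty(\Omega;\R^m)$ and $|\eta|\le\varepsilon$. Then
$[h,u_S-h]-\int u_S\cdot\partial_t\eta$ is bounded independently of $\eta$
and $S$, and $\langle\cA u_S,u_S\rangle\ge-C$. In the limit,
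\begin{equation}\label{eq4.4}
\int u\cdot\partial_t\eta-\langle\bar g,\eta\rangle\le C'
\qquad\text{whenever }|\eta|\le\varepsilon .
\end{equation}
So $\partial_tu+\bar g$ is a Radon measure on $\Omega$, and $u\in\cB$.

For each finite positive $\rho\in\cM$, let $\beta$ be the weak limit of
$u_S^+-u^+$ in $L^2(\rho)$. These limits are consistent and bounded by
$2R$. They vanish Lebesgue-a.e. and outside $[0,T)\times E$. From
(\ref{eq4.3}), (\ref{eq3.6}) and the monotonicity of $\cA$ we obtain, for
all $h\in\cC$,
\begin{equation}\label{eq4.5}
\int\beta\cdot d\nu_h+[h,u-h]+\langle\cA h,u-h\rangle
\le\int(\beta+u^+-h^+)\cdot d\lambda .
\end{equation}
Here $\nu_h$ is taken from any compactly supported decomposition. In the
next two steps we show that $\beta$ vanishes.

\emph{Step 2: for bounded $\gamma\in\cB$, $\beta=0$ $|\nu_\gamma|$-a.e.
outside $J_\gamma$.} We may assume that $\gamma$ is scalar. Put
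$G=(\gamma,\one_{(0,T)})$. Let $\sigma\in C_c^\infty(\Omega;\R^m)$ be
supported in $\R\times K$, with $K\subset E$ compact, and put
$g=\gamma\sigma$, $\varepsilon_K=\min_K\varepsilon$. For $N\ge1$ we use in
(\ref{eq4.5}) the function
\[
h=\varepsilon_K\,\Theta\big(N(g-g_\delta)\big)\one_{(0,T)}\in\cC .
\]
We let $\delta\to0$, so that $h\to0$ in $\cV$, and then $N\to\infty$.

The function $g_\delta$ has no jumps, so
$|\Delta h|\le C\min(1,N|\Delta G|)$. By (\ref{eq3.8}) and dominated
convergence, $|\nu_h|(J_G)=o(N)$, uniformly in $\delta$. By Corollary
\ref{cor3.4}(iii), $[h,h]=o(N)$ as well. Outside $J_G$, Corollary
\ref{cor3.4}(i) shows that $\nu_h$ equals
\[
\varepsilon_KN\one_{(0,T)}\Theta'\big(N(g^--g_\delta)\big)\sigma\,\nu_\gamma
\]
up to an absolutely continuous measure, against which $\beta$ integrates
to zero. Since $g_\delta\to g^-$ in measure and $\Theta'(0)$ is the
identity,
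\[
\lim_{\delta\to0}\int_{\Omega\setminus J_G}\beta\cdot d\nu_h
=\varepsilon_KN\int_{\Omega\setminus J_G}\beta\cdot\sigma\,d\nu_\gamma .
\]
By (\ref{eq3.7}),
$\limsup_{\delta\to0}|[h,u]|\le|\nu_u|([0,T]\times K)$. The remaining terms
of (\ref{eq4.5}) are also bounded independently of $N$ as $\delta\to0$.
Dividing by $N$, we get
$\int_{\Omega\setminus J_G}\beta\cdot\sigma\,d\nu_\gamma\le0$ for every
$\sigma$. This proves the claim, because $\nu_\gamma=0$ on
$J_G\setminus J_\gamma$ by (\ref{eq3.8}).

\emph{Step 3: $\beta$ vanishes on jump sets.} Let $\gamma\in\cB$ be
bounded, vanish outside $E_T$, and contain $u$ and $\gamma_0$ among its
components. Let $v\in\cC$, let $\psi\in C_c^\infty(E)$ with
$0\le\psi\le1$, and put $\theta(y)=1-e^{-N|y|^2}$. We use in
(\ref{eq4.5}) the function
\[
h=\psi(u+k),\qquad k=\theta(\gamma-\gamma_\delta)(v-u).
\]
It is a pointwise convex combination of $0$, $u$ and $v$, so $h\in\cC$.
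Write $\vartheta=\theta(\Delta\gamma)$ and $w=v^+-u^+$. As $\delta\to0$,
\[
\psi k\to0\ \text{in }\cV,\qquad k^-\to0,\quad k^+\to\vartheta w
\ \text{ locally in measure},
\]
for every measure in $\cM$. With $G=(\gamma,v)$ we also have
$|\Delta k|\le C_N|\Delta G|$, which justifies dominated convergence with
respect to $\fs_G$ below. Note that $\vartheta$ and $\Delta u$ vanish
outside $J_\gamma$, and that $\fs_G=\fs_\gamma$ on $J_\gamma$. By Step 2
and (\ref{eq3.8}),
\[
\int\beta\cdot d\nu_h=\int\psi\beta\cdot(\Delta u+\Delta k)\,d\fs_G
\longrightarrow\int\psi\beta\cdot(\Delta u+\vartheta w)\,d\fs_\gamma .
\]
Next,
\[
[h,u-h]=[u,\psi(1-\psi)u]-[u,\psi^2k]+[k,\psi(1-\psi)u]-[k,\psi^2k].
\]
The third term tends to zero by (\ref{eq3.7}). We evaluate the second by
(\ref{eq3.6}), and the first and fourth by Corollary \ref{cor3.4}(iii).
In the limit $\delta\to0$, (\ref{eq4.5}) becomes
\begin{multline}\label{eq4.6}
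\int\Big\{\psi\beta\cdot(\Delta u+\vartheta w)+\tfrac12\psi(1-\psi)|\Delta u|^2
-\psi^2\vartheta w\cdot\Delta u-\tfrac12\psi^2\vartheta^2|w|^2\Big\}d\fs_\gamma\\
\le\langle\cA(\psi u),\psi u-u\rangle
+\int\big(\beta+(1-\psi)u^+-\psi\vartheta w\big)\cdot d\lambda .
\end{multline}
The measure $\rho=|\lambda|+\psi|\Delta\gamma|\fs_\gamma$ is finite and
does not depend on $v$, and $\vartheta\le C_N|\Delta\gamma|$. By Mazur's
lemma there are convex combinations $v$ of the functions $u_S$ for which
$w\to\beta$ in $L^2(\rho)$. So (\ref{eq4.6}) holds with $w=\beta$.

Now let $N\to\infty$, so that $\vartheta\uparrow\one_{J_\gamma}$. The
coefficient $\psi\vartheta-\frac12\psi^2\vartheta^2$ of $|\beta|^2$ is
nonnegative and increases with $N$, and the other terms are dominated. By
Step 2, $\beta=0$ $|\lambda|$-a.e. outside $J_\gamma$. Completing the
square, we arrive at
\begin{multline*}
\frac12\int\big\{\psi(1-\psi)|\Delta u+\beta|^2+\psi|\beta|^2\big\}d\fs_\gamma\\
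\le\langle\cA(\psi u),\psi u-u\rangle+\int(1-\psi)(u^++\beta)\cdot d\lambda .
\end{multline*}
Take $\psi=\psi_n$ from Lemma \ref{lem2.1} applied to $u$. The right-hand
side tends to zero, so $\beta=0$ $\fs_\gamma$-a.e. Together with Step 2,
this gives $\beta=0$ $|\nu_\gamma|$-a.e. Any given $h\in\cC$ can be
included among the components of $\gamma$. Hence the terms containing
$\beta$ disappear from (\ref{eq4.5}).

\emph{Step 4: conclusion.} Let $h_0$ be admissible. Composing it with a
bounded tame map equal to the identity on $B(0,R)$, we may assume that
$h_0$ is bounded. For $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, put
$k=\eta\one_{(0,T)}(h_0-u)$. If $0<s\le1$ and $n$ is large, then
$h=\psi_nu+sk\in\cC$ and
\[
[h,u-h]=[u,\psi_n(1-\psi_n)u]-s[u,k]-s^2[k,k]\ge-s[u,k]-s^2[k,k].
\]
Insert this in (\ref{eq4.5}), let $n\to\infty$, divide by $s$ and let
$s\to0$. We get
\begin{equation}\label{eq4.7}
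[u,k]+\langle\cA u,k\rangle\ge\int k^+\cdot d\lambda .
\end{equation}
First take for $h_0$ a smooth function with $|h_0|\le\varepsilon$,
supported in $\{\eta=1\}$. Then $k=h_0\one_{(0,T)}-\eta u$, and
$[u,h_0\one_{(0,T)}]$ differs from $-\int u\cdot\partial_th_0$ by at most
$R|E|$. So the distribution $\partial_tu+\cA u$ is bounded from below on
all such $h_0$, by a constant depending on $\eta$. It is therefore a Radon
measure on $\Omega$. Define $\mu$ by condition (b). By (\ref{eq3.6}),
inequality (\ref{eq4.7}) now reads
$\int\eta\,(h_0^+-u^+)\cdot d\mu\ge0$ for all $\eta$. This is (c).
\end{proof}

\begin{theorem}\label{th4.7}
Assume {\rm(A1), (A2), (D)} and one of the following conditions:
\begin{enumerate}
\item[\rm(H1)] the sets $D(t,x)$ are uniformly bounded, $\varphi\in L^1(E)$
and $f\in L^1(E_T)$;
\item[\rm(H2)] $u_*\in\cW$, $\varphi\in L^2(E)$ and $f=0$.
\end{enumerate}
Then {\rm OP}$(\varphi,f,A,D)$ has exactly one solution $(u,\mu)$, and
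$u\in L^\infty(0,T;L^2)$.
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{prop4.5}. The bound in $L^\infty(0,T;L^2)$
is trivial under (H1). Under (H2) it follows from (\ref{eq4.2}) with
$u_2=u_*$.

The substitution $u\mapsto e^{-\omega t}u$ preserves Definition
\ref{def4.2} and the hypotheses. It replaces $A$ by
$e^{-\omega t}A(t,e^{\omega t}\,\cdot)+\omega I$, so we may assume that
$\omega=0$. Subtracting $u_*$ replaces $D$ by $D-u_*$, the operator $\cA$
by $\cA(\cdot+u_*)+g_*$, and the measure $f+\varphi\delta_0$ by
\[
\lambda=f+\varphi\delta_0-\one_{\{t<T\}}\nu_* .
\]
The new operator, again denoted by $\cA$, is as in Proposition
\ref{prop4.6}. Under (H1) that proposition applies with
$\gamma_0=(u_*,\one_{(0,T)},t\one_{(0,T)})$, and we are done.

Under (H2) we are reduced to the case $B(0,\varepsilon(x))\subset D(t,x)$
and $\lambda=\varphi\delta_0$, with a new $\varphi\in L^2$. Let
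\[
\cT=\{(u,g)\in\cV\times\cV':u\text{ solves P}(g,\varphi\delta_0)\}.
\]
By (\ref{eq4.2}), $\cT$ is monotone, and comparison with the zero solution
gives $\langle g,u\rangle\ge-\frac12\|\varphi\|_2^2$ on $\cT$. In a
reflexive space, the sum of a maximal monotone operator and an everywhere
defined monotone hemicontinuous operator is maximal monotone, and a
coercive maximal monotone operator is surjective \cite[Chapter 2]{Ba}. So
if $\cT$ is maximal, then $0$ lies in the range of $\cT+\cA$, which is our
assertion. Put
\[
\cJ v=-\dv(|\nabla v|^{p-2}\nabla v)+|v|^{p-2}v .
\]
As $\cJ$ is strictly monotone, $\cT$ is maximal provided $\cT+\cJ$ is
surjective. We prove this in three steps.

\emph{Step 1: bounded approximations.} Let $b\in\cV'$. Choose bounded
functions $b_n,\varphi_n$ with $b_n\to b$ in $\cV'$ and
$\varphi_n\to\varphi$ in $L^2$, and put
$M_n=\max(\|\varphi_n\|_\infty,\|b_n\|_\infty^{1/(p-1)})$. Proposition
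\ref{prop4.6}, applied to the obstacle $D\cap B(0,M_n+1)$, gives a solution
$u_n$ of P$(g_n,\varphi_n\delta_0)$ with $g_n=b_n-\cJ u_n$. Let $\Phi$ be
tame, radial and convex, and vanish exactly on $B(0,M_n)$. Then
$\langle g_n(t),\Phi'(u_n(t))\rangle\le0$, so (\ref{eq4.2}) with $u_2=0$
yields $|u_n|\le M_n$. If $h$ is admissible for $D$, then
$u_n+\Theta(h-u_n)$ is admissible for $D\cap B(0,M_n+1)$. Hence $u_n$
solves P$(g_n,\varphi_n\delta_0)$ for the obstacle $D$ itself.

By (\ref{eq4.2}), $u_n$ is bounded in $\cV$ and
\[
\langle\cJ u_n-\cJ u_j,u_n-u_j\rangle
\le\tfrac12\|\varphi_n-\varphi_j\|_2^2+\langle b_n-b_j,u_n-u_j\rangle\to0 .
\]
So $u_n\to u$ in $\cV$ and $g_n\to g=b-\cJ u$ in $\cV'$. It remains to show
that $(u,g)\in\cT$. Clearly $u\in D$ a.e. Apply (\ref{eq4.2}) to $u_n$ and
$\eta\one_{(0,T)}$, where $\eta\in C_c^\infty(\Omega;\R^m)$ and
$|\eta|\le\varepsilon$. In the limit this gives (\ref{eq4.4}) with
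$\bar g=-g$. Thus $\nu=\partial_tu-g$ is a Radon measure, and $u\in\cB$.

\emph{Step 2: convergence of the right limits.} From now on
$\Phi(y)=\sqrt{1+|y|^2}-1$, so that $\Phi'=\Theta$. Write $w_n=u_n-u$ and
$g_n-g=\dv F_n$, with $F_n\to0$ in $L^{p'}$. Apply (\ref{eq4.1}) to
$u_n,u_j$ and let $j\to\infty$:
\[
\partial_t\Phi(w_n)\le\Phi(\varphi_n-\varphi)\delta_0
-\nabla(\Theta(w_n))\cdot F_n+\dv(\Theta(w_n)F_n)\quad\text{in }\Omega .
\]
By Lemma \ref{lem3.1}, the functions $z_n=\arctan\Phi(w_n)$ satisfy the
assumptions of Lemma \ref{lem3.2}, and the positive parts of their measures
tend to zero in total variation. By that lemma and (\ref{eq3.5}),
$u_n^+\to u^+$ locally in measure, for every measure in $\cM$.

\emph{Step 3: minimality.} For $w\in\cB$ with a given decomposition, let
\[
L(\Phi,w)=\partial_t\Phi(w)+\nabla(\Phi'(w))\cdot F_w-\dv(\Phi'(w)F_w).
\]
This is the measure $a\cdot\nu_w$ of (\ref{eq3.1}). Let $h$ be admissible.
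For $u_n$ and $u$ we use the decompositions with divergence parts $g_n$
and $g$. By Corollary \ref{cor3.4}(i) and condition (c) for $u_n$,
\[
L(\Phi,u_n-h)\le\Phi'(u_n^+-h^+)\cdot(\varphi_n\delta_0-\nu_h)
\quad\text{on }\{t<T\}.
\]
The left-hand side converges in the sense of distributions by Step 1, and
the right-hand side converges by Step 2. So the inequality holds for $u$
and $\varphi$. The same argument applies with $u+s(h-u)$ in place of $h$
and $s\Phi(\cdot/s)$ in place of $\Phi$, where $0<s\le1$. It then gives
\[
sL(\Phi,u-h)\le\Theta(u^+-h^+)\cdot\big(\varphi\delta_0-\nu+s(\nu-\nu_h)\big)
\quad\text{on }\{t<T\}.
\]
Letting $s\to0$, we obtain $\Theta(u^+-h^+)\cdot(\nu-\varphi\delta_0)\le0$
on $\{t<T\}$. This is (c), so $(u,g)\in\cT$.
\end{proof}

\section{Weak solutions and penalization}\label{sec5}

In this section we compare Definition \ref{def4.2} with the classical
notions and discuss the limits of Theorem \ref{th4.7}. We take $f=0$ and
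$\varphi\in L^2$.

\begin{remark}
(i) The solution $u$ is a weak solution in the sense of Lions and Brezis.
Indeed, (\ref{eq4.2}) with $u_2=v$ shows that for every $v\in\cW$ with
values in $D$,
\begin{equation}\label{eq5.1}
\langle\partial_tv+\cA u,\,u-v\rangle\le\tfrac12\|v(0)-\varphi\|_2^2 .
\end{equation}

(ii) Let $m=1$, $D(t,x)=[\psi(t,x),\infty)$ and
$Av=-\dv(|\nabla v|^{p-2}\nabla v)$. Condition (c) with $h=u+1$ gives
$\mu\ge0$. Suppose that $v\in\cV$, $v\ge\psi$ a.e., and that
$\partial_tv+\cA v$ is a Radon measure on $\Omega$ which dominates
$\varphi\delta_0$ on $\{t<T\}$. Condition (c) with $h=v$ gives $\mu=0$ on
$\{u^+>v^+\}$. Repeat the proof of Lemma \ref{lem4.4} with a tame convex
$\Phi$ vanishing exactly on $(-\infty,0]$. It yields $u\le v$. So $u$ is
the least such supersolution, in agreement with the selection made in
\cite{MP,LP}, and (c) characterizes it without reference to order.
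\end{remark}

In the two examples below, $E=(0,\pi)$, $m=p=2$ and
$Av=-\partial_x^2v-v$. The first shows that Theorem \ref{th4.7} cannot be
proved by penalization.

\begin{example}
Let $T=1$, $H_1=\{y_1\le0\}$, $H_2=\{y_1+y_2\le0\}$ and
$\varphi=(2,2)\sin x$. For a sequence $\kappa\in\{1,2\}^{\mathbb N}$ with
$\kappa_1=1$ and $\kappa_2=2$, put $D(t,x)=H_{\kappa_j}$ for
$2^{-j}\le t<2^{1-j}$. Conditions (D) and (H2) hold with
$u_*=(-\sin x,0)$ and $\varepsilon=\frac12\sin x$. Let $\Pi_D$ be the
projection onto $D$. The penalized problem
\[
\partial_tu_n+Au_n+n(u_n-\Pi_Du_n)=0,\qquad u_n(0)=\varphi,
\]
has the solution $u_n=y_n(t)\sin x$, where
$y_n'=-n(y_n-\Pi_{D(t)}y_n)$ and $y_n(0)=(2,2)$. For each $n$, the mean
value $I_n(\kappa)$ of $y_n$ over $(\frac12,1)$ is continuous in $\kappa$
for the product topology.

If $\kappa$ is eventually constant, then $y_n$ converges to the result of
the successive projections. When $\kappa$ ends in $1$'s these are
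$(2,2)\mapsto(0,2)\mapsto(-1,1)$. When it ends in $2$'s, the first
projection gives $(0,0)$. Both final points lie in $H_1\cap H_2$, and both
kinds of sequences are dense. So for $b=(-1,1)$ and for $b=(0,0)$, the open
sets $\bigcup_{n\ge j}\{\kappa:|I_n(\kappa)-b|<1/j\}$ are dense. By Baire's
theorem, for a residual set of $\kappa$ both points are cluster points of
$I_n(\kappa)$. For these obstacles $u_n$ does not converge, even weakly.
\end{example}

The second example shows that the ball in (D) cannot be reduced to its
centre, even if $D$ is continuous.

\begin{example}
Let $T=2$, and let $e$ be a continuous map of $[0,2]$ into the unit circle
that is smooth on $[0,1)$ and has infinite length there. Put
$D(t,x)=\{re(t):|r|\le1\}$ and $\varphi=e(0)\sin x$. The family $D$ is
bounded and continuous, and contains $0$. On $(0,s)$, $s<1$, the function
$e(t)\sin x$ is a solution, because $\mu=e'(t)\sin x\,dt\,dx$ is orthogonal
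to $D$. A solution on $(0,2)$ would restrict to a solution on $(0,s)$,
since admissible functions can be extended by zero. By Proposition
\ref{prop4.5}, its measure would equal $e'(t)\sin x\,dt\,dx$ for $t<1$.
This is not the restriction of a Radon measure, so there is no solution.
\end{example}

Some questions remain open. We have not treated $L^1$ data together with
unbounded obstacles for general monotone systems; an additional assumption
on $A$ is presumably needed there. Our constraint is imposed almost
everywhere, so thin obstacles are not covered. Finally, it would be of
interest to describe those irregular obstacles for which (\ref{eq5.1})
alone determines $u$.

\end{document}
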